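# Training nonlinear SVMs with an optimal number of quantum feature map calls and no qRAM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to polylogarithmic factors, the quantum query complexity of training a soft-margin $\ell_1$-SVM on a large data set with a quantum feature map. Let $C$ be the regularization parameter, let $R$ bound the feature norms, and let $\kappa=CR^2$. We give an algorithm that minimizes the SVM objective to relative error $\epsilon$ with $\tilde O(\kappa^{3/2}/\epsilon^2)$ calls to the feature map, and we prove a matching lower bound. The running time has the same scaling in the ordinary circuit model, with no quantum random access memory (qRAM). In comparison, the quantum SVM-perf algorithm of Allcock and Hsieh uses qRAM, and its bound for $m$ examples is at best $\tilde O(m\kappa^3/\epsilon^5+\kappa^6/\epsilon^{10})$. Pegasos costs $\tilde O(\kappa^2/\epsilon^2)$, whether it uses exact kernel values or query-optimal quantum inference. We also prove that every classical algorithm based on the kernel trick needs $\Omega(\kappa^2/\epsilon^2)$ kernel evaluations, so the gain of $\sqrt\kappa$ holds against all such methods.

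## 1 Introduction

A support vector machine (SVM) classifies data by a large-margin hyperplane in a feature space [2]. When that space is too large to write down, the hyperplane is stored as a combination of training examples and is handled through a kernel function. Evaluating the classifier then takes one kernel value per stored example, and this is the main expense of training.

The classical benchmark for general kernels is Pegasos [4]. It reaches accuracy $\epsilon$ after $\tilde O(\kappa/\epsilon)$ stochastic gradient steps, where $\kappa=CR^2$, and therefore uses $\tilde O(\kappa^2/\epsilon^2)$ kernel values. The number of examples $m$ does not appear in this bound, but $\kappa$ is usually chosen to grow with $m$. A fixed penalty per example, for instance, means $\kappa=\Theta(m)$. Cesa-Bianchi, Mansour and Shamir [5] showed that $\Omega(\kappa^2)$ kernel values are necessary at constant accuracy, and left the case of higher accuracy open.

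How much can a quantum computer save? Early algorithms treat least squares SVMs [7], hard-margin SVMs [8], or explicitly given features with a running time that depends on condition numbers [9]. For the soft-margin $\ell_1$-SVM with a quantum feature map [6], Allcock and Hsieh [1] extended Joachims' SVM-perf [3] and obtained a time almost linear in $m$. They also suggested quantizing Pegasos, and asked when a quantum feature map has an advantage over the kernel trick.

Gentinetta et al. [10] later analyzed Pegasos with sampled kernel values. At fixed regularization, and under an assumption about robustness to noise, they obtain objective error $\epsilon$ with $O(\min\{m^2/\epsilon^3,1/\epsilon^5\})$ circuit evaluations. Further analyses of training from a sampled kernel matrix appear in [11, 12]. Gil-Fuster et al. [13] showed that evaluating a kernel model with coefficients $\alpha$ at one point has query complexity $\Theta(\|\alpha\|_1/\epsilon)$. Using their method in each Pegasos step gives $\tilde O(\kappa^2/\epsilon^2)$ queries. This is the best $m$-independent bound that we know how to obtain from earlier work, and it only equals the classical count.

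Here we lower the cost to $\tilde O(\kappa^{3/2}/\epsilon^2)$ and show that this is optimal. The saving comes from evaluating many margins together. A single evaluation is governed by $\|\alpha\|_1$, which can be of order $\kappa$. We show that the amortized cost in a batch is governed by the length of the weight vector, which is only $O(\sqrt\kappa)$. We then arrange stochastic gradient descent so that all its margins are computed in batches. The batches are parallel enough to share their memory accesses, which removes the need for qRAM.

One remark on the comparison with classical methods is in order. Our classical lower bound covers all algorithms that see the data through kernel values, including hybrid ones that use a quantum computer to measure those values one at a time. It does not cover algorithms that read the coordinates of the feature vectors or exploit the form of a particular kernel.

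## 2 Background and Results

The data are $(\mathbf x_1,y_1),\dots,(\mathbf x_m,y_m)$ with $y_i\in\{\pm1\}$. The feature map $\Phi$ takes values in a real Hilbert space $\mathcal H$, and $R$ is a known bound on $\|\Phi(\mathbf x)\|$. We write $z_i=y_i\Phi(\mathbf x_i)$ and $h(u)=\max\{0,1-u\}$. The average over $i\in\{1,\dots,m\}$ is denoted $\mathbb E_i$.

### 2.1 Support Vector Machine Training

With the slack variables eliminated, the training problem of [1, 3] is the following.

**OP 1 (SVM primal).**
$$\min_{w\in\mathcal H}\ P(w)=\tfrac12\|w\|^2+C\,H(w),\qquad H(w)=\mathbb E_i\,h(\langle w,z_i\rangle).$$

Let $w^*$ be the minimizer and $P^*=P(w^*)$. Since $P^*\le P(0)=C$, a solution with $P(w)\le(1+\epsilon)P^*$ also meets the customary additive guarantee $P(w)\le P^*+C\epsilon$.

Replacing $(\Phi,w,C)$ by $(\Phi/R,Rw,CR^2)$ multiplies $P$ by $R^2$. **From now on we therefore take $R=1$ and $C=\kappa$.**

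By the subgradient condition, $w^*$ is optimal exactly when there are $a_i^*\in[0,1]$ with
$$w^*=\kappa\,\mathbb E_i\,a_i^*z_i,\qquad h(\langle w^*,z_i\rangle)=a_i^*\,(1-\langle w^*,z_i\rangle)\ \text{ for all } i. \tag{1}$$
If $\kappa\le1$, then $a_i^*=1$ satisfies (1) and no training is needed. We assume $\kappa\ge1$ and $\epsilon,\delta\in(0,\frac12]$.

### 2.2 Structural SVMs

The result of [1] is phrased in terms of an equivalent problem [3].

**OP 2 (Structural SVM primal).** Minimize $P(w,\xi)=\frac12\|w\|^2+C\xi$ subject to
$$\mathbb E_i\,c_i(1-\langle w,z_i\rangle)\le\xi\qquad\text{for all }\mathbf c\in\{0,1\}^m.$$

A pair $(w,\xi)$ is feasible if and only if $\xi\ge H(w)$, so the optimal value is again $P^*$. The algorithm of [1] returns a pair such that $(w,\xi+3\epsilon)$ is feasible and $P(w,\xi)\le P^*+\min\{\kappa\epsilon/2,\epsilon^2/8\}$. In our notation its running time is
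$$\tilde O\!\left(\frac1{\Psi_{\min}}\left(\frac{m\kappa^3}{\epsilon^5}+\frac{\kappa^6}{\epsilon^{10}}\right)T_\Phi\right),$$
where $T_\Phi$ is the cost of the feature map circuit and $\Psi_{\min}\le1$ depends on the data.

### 2.3 Our Results

A *query* is one use of the feature map circuit, which is defined in Section 3.2. The notation $\tilde O$ hides polylogarithmic factors, including those in $1/\delta$. Our query bounds hide no dependence on $m$.

> **Training** [Theorems 2 and 3]. There is a quantum algorithm that, with probability at least $1-\delta$, outputs a combination $\hat w$ of $\tilde O(\kappa/\epsilon)$ examples with $P(\hat w)\le(1+\epsilon)P^*$. It makes $\tilde O(\kappa^{3/2}/\epsilon^2)$ queries, runs in time $\tilde O(\kappa^{3/2}T_\Phi/\epsilon^2)$, and uses no qRAM.

> **Classification** [Theorem 4]. For any batch of at least $\kappa$ new points, the values $\langle\hat w,\Phi(\mathbf x)\rangle$ can be estimated to error $\epsilon$ in time $\tilde O(\sqrt\kappa\,T_\Phi/\epsilon)$ per point.

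> **Optimality** [Theorems 6 and 7]. On large data sets, training requires $\Omega(\kappa^{3/2}/\epsilon^2)$ quantum queries. A classical algorithm requires $\Omega(\kappa^2/\epsilon^2)$ exact kernel evaluations.

| Method | Operation counted | Cost |
|---|---|---|
| Quantum SVM-perf [1] | query | $\tilde O\big((m\kappa^3/\epsilon^5+\kappa^6/\epsilon^{10})/\Psi_{\min}\big)$ |
| Pegasos [4] | exact kernel value | $\tilde O(\kappa^2/\epsilon^2)$ |
| Pegasos with the estimator of [13] | query | $\tilde O(\kappa^2/\epsilon^2)$ |
| **Any classical kernel method (this work)** | exact kernel value | $\Omega(\kappa^2/\epsilon^2)$ |
| **Quantum training (this work)** | query | $\tilde\Theta(\kappa^{3/2}/\epsilon^2)$ |

For $\kappa=\Theta(m)$ and constant $\epsilon$, our cost is $\tilde O(m^{3/2})$, which is less than the number of entries of the kernel matrix. Corollary 5 also recovers the guarantee of [1] in its original form, including the slack variable.

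## 3 Methods

We combine a variant of Pegasos, quantum feature maps, and a new procedure for estimating a batch of inner products.

### 3.1 Pegasos with a constant step size

Fix a step size $\eta$, and put $\gamma=\eta/\kappa$ and $q=1-\gamma$. Draw indices $i_1,i_2,\dots$ independently and uniformly, and iterate
$$w_1=0,\qquad w_{t+1}=q\,w_t+\eta\,a_tz_{i_t}. \tag{2}$$
This is stochastic subgradient descent on $P$ if $a_t=1$ when the margin $u_t=\langle w_t,z_{i_t}\rangle$ is below $1$, and $a_t=0$ otherwise. The feature vectors affect the coefficients only through these margins, and we will show that it suffices to know each margin to within $\eta/2$.

### 3.2 Quantum feature maps

We use the model of [1].

**Definition 1.** A quantum feature map is a unitary on an $n$-qubit input register and an $N$-qubit output register such that
$$U_\Phi|\mathbf x\rangle|0\rangle=|\mathbf x\rangle|\Phi(\mathbf x)\rangle,\qquad|\Phi(\mathbf x)\rangle=\Phi(\mathbf x)/\|\Phi(\mathbf x)\|.$$
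A query is one application of $U_\Phi$ or $U_\Phi^\dagger$, possibly controlled. It costs $T_\Phi\ge n+N$ gates.

As in [1], the norms $\|\Phi(\mathbf x)\|$ are known. The examples and their norms are kept in ordinary classical memory. Time counts classical operations and one- and two-qubit gates. Real numbers and rotation angles are kept to polylogarithmically many bits, which makes rounding negligible.

Our procedure depends only on norms of real linear combinations of feature vectors. It therefore also applies to complex amplitudes, with kernel $\operatorname{Re}\langle\Phi(\mathbf x),\Phi(\mathbf x')\rangle$. The fidelity kernel $|\langle\psi(\mathbf x)|\psi(\mathbf x')\rangle|^2$ of [6, 10, 13] is the case $\Phi=\psi\otimes\bar\psi$.

### 3.3 Batched quantum inner product estimation

Suppose $v=\sum_j\beta_j\phi_j$ is a combination of feature vectors with $\|\beta\|_1\le L$. Estimating its inner products with $B$ other feature vectors one at a time, each to error $\epsilon_0$, takes $\tilde O(LB/\epsilon_0)$ queries [13]. We improve on this when $\|v\|$ is much smaller than $L$.

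**Theorem 1.** *Let $\phi_1,\dots,\phi_k$ and $\phi'_1,\dots,\phi'_B$ be classically specified vectors of the form $\pm\Phi(\mathbf x)$. Let $v=\sum_j\beta_j\phi_j$ and $g_r=\langle v,\phi'_r\rangle$. Suppose we are given $\beta\in\mathbb R^k$, bounds $L\ge\|\beta\|_1$ and $V\ge\|v\|$, and parameters $0<\epsilon_0\le V$ and $0<\delta_0\le\frac12$. There is a quantum procedure $\mathrm{BIP}$ with the following properties.*

1. *Its output $(\tilde g_1,\dots,\tilde g_B)$ is within total variation distance $\delta_0$ of a product distribution $\mu_{g_1}\times\dots\times\mu_{g_B}$. Here $\mu_g$ is supported on $[g-\epsilon_0,g+\epsilon_0]$ and depends only on $g$ and on $B,V,\epsilon_0,\delta_0$.*
2. *It makes $\tilde O\big((L\sqrt B+VB)/\epsilon_0\big)$ queries.*
3. *Without qRAM, it runs in time*
$$\tilde O\!\left(\Big(\frac LV+\sqrt B\Big)\Big(\frac{V\sqrt B}{\epsilon_0}+B+k\Big)T_\Phi\right),$$
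*after a data-independent classical precomputation of cost $\tilde O((L/V+\sqrt B)^3)$.*

The proof is in Appendix A. We read off $(g_r)$ as the gradient of $s\mapsto\langle v,\sum_rs_r\phi'_r\rangle$ by Jordan's algorithm [14, 15], as was done for expectation values in [16] and for tomography in [17].

The new point is that both vectors in this inner product are much shorter than the $\ell_1$-norms of their coefficients. The first has length at most $V$. For random $s$, the second has length $\tilde O(\sqrt B)$, whatever the geometry of the data. Amplifying them costs about $L/V$ and $\sqrt B$, and these two costs add. The general principle of amplifying a quantity known to be small before estimating it is used in [19, 20]. Property 3 relies on the parallel memory circuit of Beals et al. [21].

## 4 Optimal Algorithm for Nonlinear SVMs

Two difficulties arise in applying Theorem 1 to the iteration (2).

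First, $w_t$ is unknown until step $t-1$ is complete. We handle this with the dyadic schedule familiar from on-line multiplication [22]. When a block of $B$ steps ends, we compute its contribution to the next $B$ margins in one batch.

Second, a batch involves examples that have not yet been processed, whereas the analysis of (2) needs $i_t$ to be independent of $w_t$. Property 1 of Theorem 1 resolves this: up to error $\delta_0$, each estimate is unaffected by the other members of its batch.

---

**Algorithm 1: Quantum SVM training with batched margins**

**Input:** training set, $U_\Phi$, $\kappa$, $\epsilon$, $\delta$.

1. Set $\eta=c_0\epsilon/\ln(\kappa/\epsilon\delta)$, where $c_0>0$ is a small absolute constant. Set $\gamma=\eta/\kappa$ and $q=1-\gamma$.
2. Let $T$ be the least power of two with $T\ge\gamma^{-1}\ln(48/\epsilon)$. Set $V=8\sqrt\kappa$, $\epsilon_0=\eta/(2\log_2T)$ and $\delta_0=\delta/(2T)$.
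3. Draw $i_1,\dots,i_T$ independently and uniformly from $\{1,\dots,m\}$. Set $\tilde u_1=\dots=\tilde u_T=0$.
4. For $t=1,\dots,T-1$:
   - Set $a_t=1$ if $\tilde u_t<1+\eta/2$, and $a_t=0$ otherwise.
   - Let $B=B(t)$ be the largest power of two dividing $t$. Let $v_t=\sum_{s=t-B+1}^t\eta\,q^{t-s}a_sz_{i_s}$, stored by its coefficients.
   - Run BIP on $v_t$ and $z_{i_{t+1}},\dots,z_{i_{t+B}}$, with $L=\eta B$ and with $V,\epsilon_0,\delta_0$ as above.
   - For $r=1,\dots,B$, add $q^{r-1}\tilde g_r$ to $\tilde u_{t+r}$.

**Output:** the indices $i_s$ and the coefficients $\hat\alpha_s=\eta\gamma\,a_s(T-s)\,q^{T-1-s}/(1-q^T)$ for $1\le s<T$.

---

The output represents a weighted average of the iterates:
$$\hat w=\sum_s\hat\alpha_sz_{i_s}=\sum_{t=1}^Tp_tw_t,\qquad p_t=\frac{\gamma\,q^{T-t}}{1-q^T}.$$
The $p_t$ sum to $1$, and the coefficients of each $w_t$ sum to at most $\eta/(1-q)=\kappa$. Hence $\|\hat\alpha\|_1\le\kappa$.

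**Theorem 2.** *With probability at least $1-\delta$, the output of Algorithm 1 satisfies $P(\hat w)\le(1+\epsilon)P^*$.*

*Proof.* See Appendix B. ∎

**Theorem 3.** *Algorithm 1 makes $\tilde O(\kappa^{3/2}/\epsilon^2)$ queries. Without qRAM, it runs in time $\tilde O(\kappa^{3/2}T_\Phi/\epsilon^2)$.*

*Proof.* See Appendix C. ∎

The price of avoiding qRAM is width, since up to $\tilde O(\kappa/\epsilon)$ copies of the feature map circuit run side by side. For small data sets, a variant described in Appendix C makes $\tilde O(m\kappa/\epsilon)$ queries.

### 4.1 Classification of new test points

**Theorem 4.** *Let $\hat w$ be a successful output of Algorithm 1. Given $B$ points, all the values $\langle\hat w,\Phi(\mathbf x)\rangle$ can be estimated to within $\epsilon$, with probability at least $1-\delta$, using $\tilde O((\kappa\sqrt B+\sqrt\kappa B)/\epsilon)$ queries and time $\tilde O((\kappa+B)\sqrt\kappa\,T_\Phi/\epsilon)$.*

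*Proof.* We have $\|\hat w\|^2\le2(1+\epsilon)P^*\le3\kappa$. Divide the points into $\lceil B/\lceil\kappa\rceil\rceil$ groups of size at most $\lceil\kappa\rceil$. Apply Theorem 1 to each group with $L=\kappa$, $V=2\sqrt\kappa$, $k\le T$, $\epsilon_0=\epsilon$ and $\delta_0=\delta/B$. A group of size $B'$ takes $\tilde O(\kappa\sqrt{B'}/\epsilon)$ queries and time $\tilde O(\kappa^{3/2}T_\Phi/\epsilon)$. Summing over the groups gives the result. ∎

The slack variable of OP 2 plays no part in classification, but it can be computed if it is wanted.

**Corollary 5.** *In time $\tilde O(\kappa^{3/2}T_\Phi/\epsilon^3)$ one can find, with probability at least $1-\delta$, a pair $(w,\xi)$ with $\xi\ge0$ such that $P(w,\xi)\le P^*$ and $(w,\xi+3\epsilon)$ is feasible for OP 2.*

*Proof.* We allow each of the three randomized steps below failure probability $\delta/3$. Run Algorithm 1. Every hinge loss of $\hat w$ lies in $[0,1+2\sqrt\kappa]$, so by Hoeffding's inequality its average over $\tilde O(\kappa/\epsilon^2)$ fresh random examples is within $\epsilon/2$ of $H(\hat w)$. Estimate the margins of those examples to within $\epsilon/2$ as in Theorem 4. This gives $\tilde H$ with $|\tilde H-H(\hat w)|\le\epsilon$ in the stated time.

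Put $w=(1-\epsilon)\hat w$ and $\xi=(1-\epsilon)\max\{0,\tilde H-\epsilon\}$. Then $P(w,\xi)\le(1-\epsilon)P(\hat w)\le P^*$. By convexity and $H(0)=1$, we also have $H(w)\le(1-\epsilon)H(\hat w)+\epsilon\le\xi+3\epsilon$. ∎

## 5 Lower Bounds

Say that an algorithm *trains to accuracy $\epsilon$* if, on every instance and with probability at least $9/10$, it outputs real coefficients such that $\hat w=\sum_j\hat\alpha_jz_j$ satisfies $P(\hat w)\le P^*+\kappa\epsilon$. This asks for less than Theorem 2 provides.

In both theorems below, $\kappa\ge8$, $\epsilon\le2^{-14}$,
$$\nu=\left\lfloor\frac{\kappa}{2^{13}\epsilon}\right\rfloor,$$
and $m$ is any multiple of $6\nu$. All feature vectors in the hard instances have norm $1$.

**Theorem 6.** *A quantum algorithm with black-box access to $U_\Phi$ that trains to accuracy $\epsilon$ makes at least $\nu^2/(12\sqrt\kappa)=\Omega(\kappa^{3/2}/\epsilon^2)$ queries in the worst case. This holds even if it has qRAM.*

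**Theorem 7.** *A randomized classical algorithm that accesses $\Phi$ only through exact values $\langle\Phi(\mathbf x_i),\Phi(\mathbf x_j)\rangle$, and trains to accuracy $\epsilon$, uses at least $\nu^2/6=\Omega(\kappa^2/\epsilon^2)$ such values in the worst case.*

The proofs are in Appendices D and E. The first uses Ambainis' adversary method [24]. The second hides repeated examples, as in [5] and in the lower bound for kernel ridge regression of [25].

In both constructions we give all examples a common component of length $\Theta(1/\sqrt\kappa)$. This places $\Theta(\kappa/\epsilon)$ nearly orthogonal examples at the kink of the hinge loss at once, and it is the source of the dependence on $\epsilon$. Theorem 7 matches the Pegasos upper bound, and so settles the hinge-loss question of [5] up to logarithmic factors.

## 6 Conclusions

Training a soft-margin $\ell_1$-SVM with a quantum feature map on a large data set takes $\tilde\Theta((CR^2)^{3/2}/\epsilon^2)$ queries. The upper bound holds for relative error, involves no data-dependent condition number, and is attained in gate count without qRAM. Compared with the best possible use of the kernel trick, coherent access to the feature map saves a factor of $\sqrt{CR^2}$ in the worst-case number of calls. This gives a black-box answer to the question raised in [1].

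Our lower bounds use $m=\Omega(\kappa/\epsilon)$ examples, and the exact complexity for smaller $m$ remains open. We also do not know whether the same gate count can be reached with far fewer qubits. The results are asymptotic and assume a fault-tolerant computer. We have not optimized constants or logarithmic factors, and we make no claim about performance on particular data sets.

## Appendix A: Proof of Theorem 1

We use three known results. In the first two, a *test* is the projector onto specified qubits being zero. In both, each call is accompanied by a number of further gates that is nearly linear in the size of the workspace.

**Fact 1 (Uniform singular value amplification [18]).** Let $A$ be a unitary, $\Pi$ a test, and $a=\|\Pi A|0\rangle\|$. For $\Gamma>1$ and $0<\theta<\frac12$, there are a circuit $A'$ making $O(\Gamma\log(\Gamma/\theta))$ calls to $A^{\pm1}$ and a test $\Pi'$ such that
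$$a\le\frac1{2\Gamma}\quad\Longrightarrow\quad\Big|\,\|\Pi'A'|0\rangle\|-\Gamma a\,\Big|\le\theta.$$
The other gates of $A'$ do not depend on $A$. Their angles can be computed in time $\tilde O(\Gamma^3)$ [26].

**Fact 2 (Probability to phase [15]).** Let $A'=\sum_s|s\rangle\langle s|\otimes A'_s$ be unitary, and let $p(s)=\|\Pi'A'_s|0\rangle\|^2$. For either sign, the map $|s\rangle|0\rangle\mapsto e^{\pm ip(s)}|s\rangle|0\rangle$ can be implemented to error $\theta$ with $O(\log(1/\theta))$ possibly controlled calls to $A'$ and its inverse.

**Fact 3 (Parallel lookup [21]).** For a table of $K$ registers of $b$ qubits each, the map
$$|j_1,\dots,j_K\rangle|o_1,\dots,o_K\rangle|D_1,\dots,D_K\rangle\mapsto|j_1,\dots,j_K\rangle|o_1\oplus D_{j_1},\dots,o_K\oplus D_{j_K}\rangle|D_1,\dots,D_K\rangle$$
has an exact circuit with $\tilde O(Kb)$ gates. The addresses need not be distinct, and the table may be in superposition.

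Fix a small $\theta>0$, to be chosen below. Let $M$ be the least power of two with $M\ge8V/\epsilon_0$, and set
$$\Lambda=1+\sqrt{\ln(1/\theta)},\qquad J=\lceil2\pi M\Lambda\sqrt B\rceil,\qquad\sigma=\frac{2\pi MV}{J}\le\frac{V}{\Lambda\sqrt B},$$
$$S=L+\sigma B+8V,\qquad\Gamma=\frac S{4V}.$$
Then $\Gamma\ge2$, $\Gamma=O(L/V+\sqrt B)$ and $J=\tilde O(V\sqrt B/\epsilon_0)$.

We use $B$ *probe* registers. Register $r$ holds $j_r\in\{0,\dots,M-1\}$, which encodes $s_r=(2j_r+1-M)/(2M)\in(-\frac12,\frac12)$. Define
$$f(s)=\sum_{r=1}^Bs_r\phi'_r,\qquad v_\pm(s)=v\pm\sigma f(s),\qquad p_\pm(s)=\frac{\|v_\pm(s)\|^2}{16V^2}.$$
Since $\|v_+\|^2-\|v_-\|^2=4\sigma\langle v,f(s)\rangle$, we have exactly
$$J\big(p_+(s)-p_-(s)\big)=2\pi\sum_{r=1}^Bj_r\,\frac{g_r}{4V}+\text{const}, \tag{3}$$
where the constant does not depend on $s$. Call $s$ *typical* if $\|f(s)\|\le\Lambda\sqrt B$. For typical $s$ we have $\|v_\pm(s)\|\le2V$.

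**Lemma 1.** *A uniformly random $s$ is typical with probability at least $1-\theta^2$.*

*Proof.* The $s_r$ are independent with mean zero, so $\mathbb E\|f(s)\|^2=\sum_r\mathbb E[s_r^2]\,\|\phi'_r\|^2\le B/4$. Changing one $s_r$ changes $\|f(s)\|$ by at most $1$. McDiarmid's inequality gives $\Pr[\|f(s)\|>\sqrt B/2+x]\le e^{-2x^2/B}$. Take $x=\sqrt{B\ln(1/\theta)}$. ∎

**Lemma 2.** *For either sign there is a circuit, which we call a* thread, *that implements $|s\rangle|0\rangle\mapsto e^{\pm ip_\pm(s)}|s\rangle|0\rangle$ to error $O(\theta/J)$ on the span of the typical $s$. It makes $\tilde O(\Gamma)$ queries and $\tilde O(\Gamma)$ lookups in a table of $O(k+B)$ entries of $\tilde O(n)$ bits each. It uses $\tilde O(\Gamma T_\Phi)$ other gates. The probe registers are part of the table, and the thread touches the table only through lookups.*

*Proof.* We prepare $v_\pm(s)$ as a linear combination [27]. Write
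$$v_\pm(s)=\sum_{l=0}^{k+B}\omega_l\,c_l\,|\Phi(\mathbf x^{(l)})\rangle,\qquad\omega_l\ge0,\quad\sum_l\omega_l=S,\quad|c_l|\le1,$$
with the following choice of terms.

- The term $\beta_j\phi_j$ has weight $|\beta_j|$. Its $c_l$ is a signed feature norm.
- The term $\pm\sigma s_r\phi'_r$ has weight $\sigma$. Its $c_l$ is $\pm s_r$ times a signed feature norm.
- The term $l=0$ takes up the remaining weight and has $c_0=0$.

The weights do not depend on $s$. The table holds the inputs $\mathbf x^{(l)}$, the signed norms and the probe registers. It also holds the $O(k+B)$ angles of the binary-tree circuit $W$ that prepares $\sum_l\sqrt{\omega_l/S}\,|l\rangle$ [28]. These angles are computed classically in time $\tilde O(k+B)$, and $W$ makes $O(\log(k+B))$ lookups.

Let $A_s$ be the following circuit.

1. Apply $W$ to an index register.
2. Look up $\mathbf x^{(l)}$ and the data determining $c_l$.
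3. Rotate a flag qubit to $c_l|0\rangle+\sqrt{1-c_l^2}\,|1\rangle$, and apply $U_\Phi$.
4. Undo the lookup, and apply $W^\dagger$.

Let $\Pi$ test that the index and the flag are zero. Then $\Pi A_s|0\rangle$ has $v_\pm(s)/S$ in the feature register and zero elsewhere.

For typical $s$, its norm $a$ satisfies $a\le2V/S=1/(2\Gamma)$, and $(\Gamma a)^2=p_\pm(s)$. Apply Fact 1 and then Fact 2, each with error $\theta/J$. Lookups leave the value of $s$ unchanged, so the circuit is block diagonal in $s$. The error bound therefore extends to superpositions of typical $s$. ∎

**Proof of Theorem 1.** Put the probe registers in uniform superposition and run $J$ threads of each sign. By Lemma 1, the atypical part of the initial state has norm at most $\theta$. By Lemma 2 and (3), the final state is therefore within $O(\theta)$ of
$$\bigotimes_{r=1}^B\ \frac1{\sqrt M}\sum_{j=0}^{M-1}e^{2\pi i\,j\,g_r/(4V)}|j\rangle, \tag{4}$$
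up to a global phase and with the workspaces in $|0\rangle$. Apply the inverse Fourier transform to each probe register and measure it. Read each outcome as a fraction in $[-\frac12,\frac12)$ and multiply by $4V$. Repeat all of this $\ell=O(\log(B/\delta_0))$ times, and output the coordinatewise median.

*Property 1.* Suppose first that each run produces (4) exactly. The coordinates of the output are then independent, and the law of coordinate $r$ depends only on $g_r$ and the parameters.

We have $|g_r|/(4V)\le\frac14$ and $M\ge8$. By the analysis of phase estimation [29], each run estimates $g_r$ to within $4V/M\le\epsilon_0$ with probability at least $8/\pi^2$. For suitable $\ell$, each median thus has error above $\epsilon_0$ with probability at most $\delta_0/(2B)$. Define $\mu_g$ as the law of the median conditioned on its error being at most $\epsilon_0$. The joint law is within $\delta_0/2$ of $\prod_r\mu_{g_r}$.

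The deviation from (4) adds $O(\ell\theta)$ in total variation. This is at most $\delta_0/2$ when $\theta$ is a small constant multiple of $\delta_0/\ell$.

*Property 2.* The number of queries is $\tilde O(\ell J\Gamma)=\tilde O((L\sqrt B+VB)/\epsilon_0)$.

*Property 3.* Let $K=\Theta(k+B)$ be the size of the table. Operations belonging to threads with different workspaces commute, because the threads only read the table. We may therefore run the threads in $O(1+J/K)$ groups of at most $K$, with the threads of each group advancing in lockstep.

By Fact 3, one round of simultaneous lookups costs $\tilde O(Kn)$ gates. Each group needs $\tilde O(\Gamma)$ rounds, so all lookups together cost $\tilde O(\Gamma(J+K)n)$ gates. Queries and the other gates in the threads cost $\tilde O(J\Gamma T_\Phi)$. Loading the table, the Fourier transforms and the medians cost $\tilde O(Kn)$. The total is $\tilde O(\Gamma(J+K)T_\Phi)$, as claimed. The precomputation is that of Fact 1. ∎

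## Appendix B: Proof of Theorem 2

As in Kakade and Tewari [23], we use a martingale whose variance is bounded in terms of the suboptimality. Further steps are needed to allow inexact batched margins and to obtain relative error.

We have $\ln(1/\delta_0)=O(\ln(\kappa/\epsilon\delta)+\ln(1/c_0))$. We can therefore fix the absolute constant $c_0$ so that
$$24\eta\,\big(1+\ln(1/\delta_0)\big)\le\epsilon/32. \tag{5}$$
In particular $\eta\le1/20$. With $a_i^*$ as in (1), define
$$b_i(w)=h(\langle w,z_i\rangle)-a_i^*(1-\langle w,z_i\rangle).$$

**Lemma 3.** *We have $\frac12\le P^*\le\kappa$, $\|w^*\|^2\le2P^*$ and $\kappa\,\mathbb E_ia_i^*\le2P^*$. For every $w$, we have $0\le b_i(w)\le\|w-w^*\|$ and*
$$P(w)-P^*=\tfrac12\|w-w^*\|^2+\kappa\,\mathbb E_i\,b_i(w). \tag{6}$$

*Proof.* Since $\kappa\ge1$, we have $P(w)\ge\frac12\|w\|^2+\max\{0,1-\|w\|\}\ge\frac12$. Also $P(0)=\kappa$, and $\frac12\|w^*\|^2\le P^*$. Averaging the second condition in (1) and using the first gives $\kappa\,\mathbb E_ia_i^*=\|w^*\|^2+\kappa H(w^*)\le2P^*$.

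The function $u\mapsto h(u)-a_i^*(1-u)$ is nonnegative and 1-Lipschitz, and it vanishes at $u=\langle w^*,z_i\rangle$. This gives the bounds on $b_i$.

Finally, (1) gives $P(w)=\frac12\|w\|^2-\langle w,w^*\rangle+\kappa\,\mathbb E_ia_i^*+\kappa\,\mathbb E_ib_i(w)$. Subtracting the same identity at $w^*$ proves (6). ∎

Define the *ideal process* to be Algorithm 1 with each output of BIP replaced by a sample from $\prod_r\mu_{g_r}$. We take $\mu_g$ to be the point mass at $g$ when $|g|>V$, so the process is defined whether or not $\|v_t\|\le V$. We also define $a_T$ and $w_{T+1}$ by the same rules as at earlier steps. Lemmas 4–6 concern this process.

Realize each sample from $\mu_g$ as a function of $g$ and its own independent random seed. Let $\mathbb E_t$ denote expectation conditioned on all the seeds and on $i_1,\dots,i_{t-1}$.

**Lemma 4.** *The iterate $w_t$ is determined by the seeds and $i_1,\dots,i_{t-1}$. Moreover,*
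$$h(u_t)\le a_t(1+\eta-u_t). \tag{7}$$

*Proof.* Write $t-1=2^{e_1}+\dots+2^{e_l}$ with $e_1>\dots>e_l$, so that $l\le\log_2T$. Let $t_j=2^{e_1}+\dots+2^{e_j}$ and $t_0=0$.

Step $s$ updates $\tilde u_t$ exactly when $s\le t-1<s+B(s)$, that is, when $s\in\{t_1,\dots,t_l\}$. The block belonging to step $t_j$ is $\{t_{j-1}+1,\dots,t_j\}$, and these blocks partition $\{1,\dots,t-1\}$. Hence
$$w_t=\sum_{j=1}^lq^{t-1-t_j}v_{t_j},$$
and $\tilde u_t$ is the same combination of the estimates of $\langle v_{t_j},z_{i_t}\rangle$.

Each of these estimates is a function of a seed, of $v_{t_j}$ and of $i_t$. By induction, $a_t$ is a function of the seeds and $i_1,\dots,i_t$, which proves the first claim.

It also follows that $|\tilde u_t-u_t|\le l\epsilon_0\le\eta/2$. If $a_t=0$, then $u_t\ge1$ and both sides of (7) vanish. If $a_t=1$, then $u_t<1+\eta$, so $1+\eta-u_t\ge\max\{0,1-u_t\}$. ∎

We compare the iterates with a slightly enlarged optimum, which absorbs the error in the margins. Put
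$$\rho=1+2\eta,\qquad d_t=w_t-\rho w^*,\qquad G_t=\tfrac12\|d_t\|^2+\kappa\,\mathbb E_ib_i(w_t).$$
Call $t$ *regular* if $\|d_t\|^2\le4P^*$. For regular $t$,
$$\|w_t\|^2\le(2+1.1\sqrt2)^2P^*\le13P^*. \tag{8}$$
Let $u_t^*=\langle w^*,z_{i_t}\rangle$, $Y_t=\rho h(u_t^*)-h(u_t)$ and $X_t=Y_t-\mathbb E_tY_t$.

**Lemma 5.** *If $t$ is regular, then*
$$\tfrac12\|d_{t+1}\|^2\le\tfrac q2\|d_t\|^2-\gamma G_t+\eta X_t+23\gamma\eta P^*, \tag{9}$$
$$X_t\le12P^*,\qquad\mathbb E_tX_t^2\le\frac{12P^*}\kappa\,(G_t+2\eta^2). \tag{10}$$

*Proof.* Write $z=z_{i_t}$. Since $d_{t+1}=d_t+\eta a_tz-\gamma w_t$,
$$\tfrac12\|d_{t+1}\|^2\le\tfrac12\|d_t\|^2+\eta a_t(\langle d_t,z\rangle+\eta)-\gamma\langle d_t,w_t\rangle+\gamma^2\|w_t\|^2.$$
By (7) and the inequality $a_t(1-u_t^*)\le h(u_t^*)$,
$$a_t(\langle d_t,z\rangle+\eta)=-a_t(1+\eta-u_t)+\rho a_t(1-u_t^*)\le Y_t.$$
By (1) and the definition of $b_i$,
$$Y_t=a_{i_t}^*(\langle d_t,z\rangle+2\eta)-b_{i_t}(w_t). \tag{11}$$
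By Lemma 4, $w_t$ is fixed under $\mathbb E_t$ while $i_t$ is uniform. Hence
$$\eta\,\mathbb E_tY_t=\gamma\big(\langle d_t,w^*\rangle+2\eta\kappa\,\mathbb E_ia_i^*-\kappa\,\mathbb E_ib_i(w_t)\big).$$
Substituting these facts, together with $\langle d_t,w_t\rangle=\|d_t\|^2+\rho\langle d_t,w^*\rangle$, gives
$$\tfrac12\|d_{t+1}\|^2\le\tfrac q2\|d_t\|^2-\gamma G_t+\eta X_t-2\gamma\eta\langle d_t,w^*\rangle+2\gamma\eta\kappa\,\mathbb E_ia_i^*+\gamma^2\|w_t\|^2.$$
By Lemma 3, (8) and $\gamma\le\eta$, the last three terms are at most $6\gamma\eta P^*$, $4\gamma\eta P^*$ and $13\gamma\eta P^*$ respectively. This proves (9).

For (10), note that $P^*\ge\frac12$ implies $\sqrt{P^*}\le\sqrt2P^*$. Thus, for every $i$,
$$|\langle d_t,z_i\rangle|+2\eta\le4P^*,\qquad0\le b_i(w_t)\le\|d_t\|+2\eta\|w^*\|\le4P^*.$$
By (11), $Y_t\in[-8P^*,4P^*]$, and so $X_t\le12P^*$. Also by (11),
$$\mathbb E_tX_t^2\le\mathbb E_tY_t^2\le3\big((\|d_t\|^2+4\eta^2)\,\mathbb E_ia_i^*+4P^*\,\mathbb E_ib_i(w_t)\big).$$
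The bound $\mathbb E_ia_i^*\le2P^*/\kappa$ completes the proof. ∎

**Lemma 6.** *With probability at least $1-\delta/2$, every $t\le T+1$ is regular and $P(\hat w)\le(1+\epsilon)P^*$.*

*Proof.* Fix $\tau\le T$. Let $I_t$ indicate that $t$ is regular, which is known before $i_t$ is revealed. For $t\le\tau$ put $Z_t=q^{\tau-t}I_tX_t/(24P^*)$. Then $\mathbb E_tZ_t=0$ and $Z_t\le1$.

Since $e^x\le1+x+x^2$ for $x\le1$, we have $\mathbb E_te^{Z_t}\le\exp(\mathbb E_tZ_t^2)$. Hence $\exp\big(\sum_{t\le\tau}(Z_t-\mathbb E_tZ_t^2)\big)$ has expectation at most $1$. By Markov's inequality, (10) and $\gamma\sum_{t\le\tau}q^{\tau-t}\le1$, the following holds with probability at least $1-\delta_0$:
$$\eta\sum_{t\le\tau}q^{\tau-t}I_tX_t\le\frac\gamma2\sum_{t\le\tau}q^{\tau-t}I_tG_t+\eta^2+24\eta P^*\ln(1/\delta_0). \tag{12}$$
By a union bound, (12) holds for all $\tau\le T$ with probability at least $1-\delta/2$. Assume that it does.

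Step $1$ is regular, because $\|d_1\|^2=\rho^2\|w^*\|^2\le3P^*$. Suppose that $1,\dots,\tau$ are regular. Unroll (9), and use (12), $\eta^2\le\eta P^*$ and (5). This gives
$$\tfrac12\|d_{\tau+1}\|^2+\frac\gamma2\sum_{t\le\tau}q^{\tau-t}G_t\le\Big(\tfrac32q^\tau+\frac\epsilon{32}\Big)P^*. \tag{13}$$
Since $G_t\ge0$, step $\tau+1$ is regular. By induction all steps are regular.

Now take $\tau=T$ in (13). We have $q^T\le e^{-\gamma T}\le\epsilon/48$, so
$$\sum_tp_tG_t\le\frac{\epsilon P^*}{8(1-q^T)}\le\frac{\epsilon P^*}4.$$
By (6) and $w_t-w^*=d_t+2\eta w^*$, we have $P(w_t)-P^*\le2G_t+8\eta^2P^*$. Convexity of $P$ then gives $P(\hat w)-P^*\le(\epsilon/2+8\eta^2)P^*\le\epsilon P^*$. ∎

**Proof of Theorem 2.** We have $v_t=w_{t+1}-q^{B(t)}w_{t+1-B(t)}$. On the event of Lemma 6, (8) therefore gives $\|v_t\|\le2\sqrt{13\kappa}\le V$ at every step of the ideal process. The coefficients of $v_t$ always sum to at most $L=\eta B(t)$.

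Run the real and ideal processes with the same indices. Whenever their histories agree and $\|v_t\|\le V$, Theorem 1 lets us couple the next call so that the outputs differ with probability at most $\delta_0$. The probability that any such call produces a difference is at most $T\delta_0=\delta/2$. If none does and the event of Lemma 6 occurs, the two processes have the same output. The total failure probability is at most $\delta$. ∎

## Appendix C: Proof of Theorem 3

We have $T=\tilde O(\kappa/\epsilon)$, $1/\epsilon_0=\tilde O(1/\epsilon)$ and $\eta/\epsilon_0=\tilde O(1)$. For each power of two $B<T$, exactly $T/(2B)$ steps have $B(t)=B$. By Theorem 1, these steps together make
$$\frac T{2B}\cdot\tilde O\!\left(\frac{\eta B^{3/2}+\sqrt\kappa B}{\epsilon_0}\right)=\tilde O\!\left(T\sqrt B+\frac{T\sqrt\kappa}\epsilon\right)=\tilde O\!\left(\frac{\kappa^{3/2}}{\epsilon^2}\right)$$
queries, where we used $\sqrt B=\tilde O(\sqrt{\kappa/\epsilon})$. There are $\log_2T$ values of $B$, which proves the query bound.

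In each call, $k=B$ and $\sqrt B=\tilde O(V/\epsilon_0)$. Hence $B+k=\tilde O(V\sqrt B/\epsilon_0)$, and the time bound of Theorem 1 is $\tilde O(T_\Phi)$ times its query bound.

The precomputation is done once for each value of $B$. Since $L/V\le\eta T/V=\tilde O(\sqrt\kappa)$, it costs $\tilde O((\kappa/\epsilon)^{3/2})$ in total. Reading the sampled examples and the remaining classical work cost $\tilde O(Tn)$. ∎

**Small data sets.** One may instead call BIP with $V=L=\eta B$, which always bounds $\|v_t\|$. When $B>m$, take the $m$ training examples as the targets and use the estimate belonging to $i_{t+r}$ to update $\tilde u_{t+r}$. Lemma 4 still holds, with one seed for each step and target, so Theorem 2 is unaffected. A call now makes $\tilde O(B\min\{B,m\})$ queries, and the total is $\tilde O(m\kappa/\epsilon)$.

## Appendix D: Proof of Theorem 6

We begin with three observations that are also used in Appendix E.

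- Repeating all examples equally often leaves $P$ unchanged, and the coefficients of the copies can be added. It therefore suffices to give instances with $2\nu$ examples here and $3\nu$ there.
- The input $\mathbf x_j$ is the index $j$, the labels are fixed arbitrarily, and $\Phi(\mathbf x_j)=y_jz_j$. The classical data thus reveal nothing about the instance.
- We have $\nu\ge\kappa$, and by (6) a successful output satisfies
$$\|\hat w-w^*\|^2\le2\kappa\epsilon. \tag{14}$$

**The instances.** Let $m=2\nu$ and $\zeta=\kappa/m$, so that $2^{12}\epsilon\le\zeta\le\frac12$. Put
$$s_2=\sqrt{\frac2{(1-\zeta)\kappa}},\qquad s_1=(1-\zeta)s_2.$$
Then $s_1^2\le s_2^2\le4/\kappa\le\frac12$. Let $e_0=|0\rangle,e_1,\dots,e_m$ be computational basis states. Example $j$ has *type* $l\in\{1,2\}$ if
$$z_j=s_le_0+\sqrt{1-s_l^2}\,e_j.$$
An instance is specified by $b\in\{0,1\}^\nu$. Each pair $\{2i-1,2i\}$ contains one example of each type, and $b_i$ says which has type 1.

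**The optimum.** Let $w^*=\zeta\sum_{j\text{ of type }1}z_j$. An example of type 2 has margin $\kappa s_1s_2/2=1$. An example of type 1 has margin
$$\kappa s_1^2/2+\zeta(1-s_1^2)=1-\zeta s_1^2<1.$$
So (1) holds with $a_j^*=1$ on type 1 and $a_j^*=0$ on type 2, and $w^*$ is optimal.

**Training reveals most of $b$.** Restricting (14) to the coordinates $e_1,\dots,e_m$ gives $\sum_j(\hat\alpha_j-\zeta a_j^*)^2\le4\kappa\epsilon$. In each pair, guess that the example with the larger coefficient has type 1.

A wrong guess contributes at least $\zeta^2/2$ to the sum. A successful output therefore yields at most $8\kappa\epsilon/\zeta^2=16\nu\epsilon/\zeta\le\nu/256$ wrong guesses. For uniform $b$ and $i$, the guess for $b_i$ is thus correct with probability at least $\frac9{10}\cdot\frac{255}{256}>\frac34$.

**Each query reveals little.** Let $U_b=\sum_j|j\rangle\langle j|\otimes y_jO_j$. Here $O_j$ is the rotation by $\arccos s_l$ in the plane of $e_0$ and $e_j$, where $l$ is the type of $j$. On unused inputs $U_b$ acts as the identity. This is a quantum feature map for instance $b$. The two possible angles differ by at most
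$$\frac{s_2-s_1}{\sqrt{1-s_2^2}}\le\frac{2\sqrt2\,\zeta}{\sqrt\kappa}=\frac{\sqrt{2\kappa}}\nu=:\Delta.$$
Let $b^i$ be $b$ with bit $i$ flipped, and let $\Pi_i$ project the input register onto $\{2i-1,2i\}$. Then $U_b^\dagger U_{b^i}-I$ has norm at most $\Delta$ and is supported on the range of $\Pi_i$. The same holds for inverse and controlled queries.

Defer all measurements, let $|\psi_b\rangle$ be the current state of the algorithm on instance $b$, and define
$$F=\mathbb E_b\sum_{i=1}^\nu|\langle\psi_b|\psi_{b^i}\rangle|.$$
Initially $F=\nu$, and only queries change $F$. One query changes it by at most
$$\Delta\,\mathbb E_b\sum_i\|\Pi_i\psi_b\|\,\|\Pi_i\psi_{b^i}\|\le\Delta\,\mathbb E_b\sum_i\|\Pi_i\psi_b\|^2\le\Delta.$$
The first inequality uses $xy\le(x^2+y^2)/2$ and the fact that $b^i$ is uniform.

Let $D_{b,i}$ be the trace distance between the final states on $b$ and $b^i$. Averaged over these two instances, a guess for bit $i$ is correct with probability at most $(1+D_{b,i})/2$. Hence $\mathbb E_{b,i}D_{b,i}\ge\frac12$, and so $\mathbb E_{b,i}D_{b,i}^2\ge\frac14$.

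Since $|\langle\psi_b|\psi_{b^i}\rangle|=\sqrt{1-D_{b,i}^2}\le1-D_{b,i}^2/2$, the final value of $F$ is at most $7\nu/8$. The number of queries is therefore at least $\nu/(8\Delta)\ge\nu^2/(12\sqrt\kappa)$. ∎

## Appendix E: Proof of Theorem 7

**The instances.** Let $m=3\nu$. An instance $I$ is a partition of $\{1,\dots,m\}$ into $\nu$ pairs and $\nu$ singletons, which we call classes. Take orthonormal vectors $e_0$ and $e_c$, one for each class $c$. With $s^2=2/\kappa\le\frac14$, give every example in class $c$ the vector
$$z_c=s\,e_0+\sqrt{1-s^2}\,e_c.$$
A kernel value for two distinct examples reveals only whether they form a pair.

**The optimum.** Let $A=1/(2\nu s^2+1-s^2)$ and $w^*=A\sum_cz_c$. Every example has margin exactly $1$. Since $\nu\ge\kappa$,
$$\frac\kappa{5\nu}\le A\le\frac\kappa{4\nu}\le\frac\kappa m.$$
Thus (1) holds with $a_j^*=Am/(\kappa|c|)$ for $j\in c$, and $w^*$ is optimal.

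**Training detects pairs.** Let $\hat\alpha_c=\sum_{j\in c}\hat\alpha_j$. Restricting (14) to the coordinates $e_c$ gives $\sum_c(\hat\alpha_c-A)^2\le4\kappa\epsilon$. For a successful output, the number of classes with $|\hat\alpha_c-A|\ge A/3$ is therefore at most
$$36\kappa\epsilon/A^2\le900\,\epsilon\nu^2/\kappa\le\nu/8.$$

*Mark* example $j$ if $\hat\alpha_j<2A/3$. Outside these exceptional classes, no singleton is marked and every pair has a marked member. Consequently:

- a uniformly random paired example is marked with probability at least $\frac9{10}\cdot\frac7{16}$;
- a uniformly random singleton is marked with probability at most $\frac1{10}+\frac18$.

These two probabilities differ by more than $\frac16$.

**Few evaluations cannot detect pairs.** Suppose that the algorithm makes at most $Q$ evaluations. Choose a uniform instance $I$, a uniform paired example $j$ with partner $k$, and a uniform singleton $j'$. Form $I'$ by pairing $k$ with $j'$ and making $j$ a singleton. The map $(I,j,j')\mapsto(I',j',j)$ is an involution, so it preserves the distribution. In particular, $j$ is a uniform singleton of the uniform instance $I'$.

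Run the algorithm on $I$ and on $I'$ with the same random bits. The two runs agree until they evaluate $\{j,k\}$ or $\{j',k\}$.

Given $I$ and the random bits, $(j',k)$ is uniform among $2\nu^2$ possibilities. The run on $I$ therefore evaluates $\{j',k\}$ with probability at most $Q/(2\nu^2)$. By the symmetry above, the run on $I'$ evaluates $\{j,k\}$ with probability at most $Q/(2\nu^2)$. If neither event occurs, the two outputs are equal.

The probabilities that $j$ is marked in the two runs thus differ by at most $Q/\nu^2$. Hence $Q\ge\nu^2/6$. ∎
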